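\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathbf{cut}}
\newcommand{\vw}{\mathbf{w}}

\title{Optimal Augmented Sparsifiers for Cardinality-Based Hypergraph Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hyperedge whose cut penalty is a concave function of the number of its nodes on one side can be simulated by a directed graph with auxiliary nodes. Benson, Kleinberg, and Veldt showed that $O(\eps^{-1}k\log k)$ edges simulate a $k$-node hyperedge to within a factor $1+\eps$. Their lower bounds concern one family of gadgets, and they asked what can be achieved by arbitrary gadgets.

We determine the worst-case number of edges over all gadgets. For every $k\ge2$ and $0<\eps\le1$ it is
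\[
\Theta\Big(k\cdot\min\big\{\eps^{-1/2}\log(1+k\sqrt\eps),\ \eps^{-1}\big\}\Big),
\]
and for $\eps=0$ it is $\Theta(k^2)$. In particular, $O(k/\eps)$ edges always suffice. We also determine, up to constant factors, the entire tradeoff between edges and auxiliary nodes. For the complete graph on $k$ nodes we show that the optimal number of edges is $\Theta(k\min\{k,\eps^{-1/2}\})$. The constructions combine piecewise linear approximation with lossless expanders. The lower bounds allow any number of auxiliary nodes, any topology, and any nonnegative edge weights.
\end{abstract}

\section{Introduction}
In a generalized hypergraph cut problem, each hyperedge $e$ of $\mathcal H=(V,\mathcal E)$ carries a \emph{splitting function} $\vw_e$, and the cost of a set $S\subseteq V$ is
\[
\cut_{\mathcal H}(S)=\sum_{e\in\mathcal E}\vw_e(S\cap e).
\]
We study \emph{submodular cardinality-based} (SCB) splitting functions. These have the form $\vw_e(A)=\phi_e(|A|)$, where $\phi_e$ is concave, $\phi_e(0)=0$, and $\phi_e(x)=\phi_e(|e|-x)$. Examples are the all-or-nothing penalty, the clique penalty $x(|e|-x)$, and the power penalties $\min\{x,|e|-x\}^p$.

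Such problems are usually solved by reduction to a graph. Let $\hat G$ be a weighted directed graph on $V$ and some auxiliary nodes. Let $\cut_{\hat G}(S)$ be the least weight of edges leaving a node set whose intersection with $V$ is $S$. Following Benson, Kleinberg, and Veldt~\cite{BKV}, we call $\hat G$ an \emph{$\eps$-augmented sparsifier} for $\mathcal H$ if
\[
\cut_{\mathcal H}(S)\le\cut_{\hat G}(S)\le(1+\eps)\,\cut_{\mathcal H}(S)\qquad\text{for all }S\subseteq V.
\]
How many edges does $\hat G$ need? We answer this up to a constant factor, for all hyperedge sizes and all $0\le\eps\le1$.

\subsection{Graph and Hypergraph Sparsification}
Exact reductions with $O(k^2)$ edges for a $k$-node hyperedge have long been known~\cite{KLT,SK,VBK22}. The main theorem of~\cite{BKV} gives an $\eps$-augmented sparsifier with $O(\eps^{-1}\log k)$ auxiliary nodes and $O(\eps^{-1}k\log k)$ edges per hyperedge. For the clique penalty, that paper obtains $O(k\eps^{-1/2}\log\log\eps^{-1})$ edges. The later versions~\cite{VBK21,VBK23} have the same bounds, and we know of no improvement to them. These reductions are sums of \emph{CB-gadgets}, each of which models a function $a\min\{x,k-x,b\}$. Building on Magnanti and Stratila~\cite{MS}, the authors show that the square root penalty needs $\Omega(\eps^{-1/2}\log k)$ CB-gadgets when $\eps\ge k^{-\delta}$ for a constant $\delta<2$. They leave open lower bounds for other gadgets, and the tradeoff between nodes and edges.

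A separate line of work keeps a reweighted subset of the edges or hyperedges, both for graphs~\cite{BK,BSS} and for submodular hypergraphs~\cite{JLLS,KK,KPS,BCCHZ}. It reduces the number of hyperedges, and can be applied before our reductions. Kenneth and Krauthgamer~\cite{KK} also study replacing a hyperedge by smaller ones without auxiliary nodes. Lower bounds that do allow auxiliary nodes are known for mimicking networks~\cite{HKNR,KR}. They concern specially constructed networks, and do not apply to functions of cardinality.

\subsection{The Present Work: Tight Bounds for Hypergraph Reduction}
For $k\ge2$, $0\le\eps\le1$, and an integer $N\ge1$, define
\begin{gather*}
L(k,\eps)=\eps^{-1/2}\log(1+k\sqrt\eps),\qquad \Lambda(k,\eps)=\min\{L(k,\eps),\,\eps^{-1}\},\\
\Lambda_N(k,\eps)=\min\{L(k,\eps),\ \eps^{-1}+\eps^{-1/2}\log(1+k/N)\}.
\end{gather*}
Logarithms are natural unless a base is shown. At $\eps=0$ all three quantities equal $k$. We always have $1\le L\le k$, and $\Lambda\le\Lambda_N\le2\Lambda$ when $N\ge k$.

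\begin{theorem}\label{thm:main}
Let $0\le\eps\le1$. Every hypergraph with SCB splitting functions has an $\eps$-augmented sparsifier with
\[
O\Big(\sum_{e\in\mathcal E}|e|\,\Lambda(|e|,\eps)\Big)
\]
edges. For every list of hyperedge sizes, each at least $2$, there is such a hypergraph for which every $\eps$-augmented sparsifier has $\Omega(\sum_e|e|\,\Lambda(|e|,\eps))$ edges.
\end{theorem}

The upper bound is at most $O(\eps^{-1}\sum_e|e|)$ and at most $O(\eps^{-1/2}\sum_e|e|\log|e|)$. Theorem~\ref{thm:main} follows from a finer statement about one hyperedge. An \emph{$\eps$-gadget} is an augmented sparsifier for a single hyperedge, in which a source and a sink are also allowed (Definition~\ref{def:gadget}).

\begin{theorem}\label{thm:trade}
Let $k\ge2$, $0\le\eps\le1$, and $N\ge1$.
\begin{enumerate}
\item[(a)] Every nonnegative concave function $\phi$ on $\{0,\dots,k\}$ has an $\eps$-gadget with $O(L+N)$ auxiliary nodes and $O(k\Lambda_N)$ edges. If $\phi(0)=\phi(k)=0$, it uses no source or sink.
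\item[(b)] Fix $p\in(0,1)$. If an $\eps$-gadget for $\min\{x,k-x\}^p$ has at most $N$ auxiliary nodes, then $N=\Omega(L)$ and the gadget has $\Omega(k\Lambda_N)$ edges. The constants depend only on $p$.
\end{enumerate}
\end{theorem}

Scaling $N$ by a constant changes $\Lambda_N$ by a constant factor, so the two parts match. Taking $N=1$ in (a) improves both the node bound and the edge bound of~\cite{BKV} by a factor of order at least $\eps^{-1/2}$. For $N\le\sqrt k$ we have $\Lambda_N\ge L/2$. The logarithm can therefore be removed only by using many auxiliary nodes.

\paragraph{Sparsifying the complete graph.}
The same methods settle the clique penalty.

\begin{theorem}\label{thm:clique}
Let $k\ge2$ and $0\le\eps\le1$. The minimum number of edges in an $\eps$-augmented sparsifier for the complete graph on $k$ nodes is $\Theta(k\min\{k,\eps^{-1/2}\})$. The upper bound is attained with $O(\min\{k,\eps^{-1/2}\})$ auxiliary nodes.
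\end{theorem}

Thus an exact cut model of the complete graph needs $\Omega(k^2)$ edges, however many nodes are added. This contrasts with linear programming. The base polytope of this cut function is an affine image of the permutahedron, which has an extended formulation of size $O(k\log k)$~\cite{Goe}.

\subsection{Our Approach: Hashing and Private Nodes}
As in~\cite{BKV}, we begin by approximating a concave function with a few lines. Only $O(\eps^{-1/2})$ lines are needed for each doubling of the argument. This rate is classical for additive approximation of convex curves~\cite{BHR}. Each line costs $k$ edges, so we use lines directly only for large sets. Small sets are first hashed into a smaller universe by a lossless expander~\cite{CRVW}, and are handled there recursively. The recursion resembles that for superconcentrators~\cite{Pip}. Balcan and Harvey~\cite{BH} used lossless expanders to build submodular functions for a different purpose.

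For the lower bounds, we move the nodes of the hyperedge to the source side one at a time. Along the way we watch the marginal cost of each node $i$ that has not moved. Moving $i$ would pull some auxiliary nodes across the minimum cut. Those that no other watched node would pull are \emph{private} to $i$, and the rest are \emph{shared}. A node is private to at most one $i$ during the whole process, so its edges can be charged to $i$. A shared node must be cheap to pull, since otherwise two nodes of the hyperedge would interact more strongly than the splitting function allows. We deduce that the marginal cost of $i$ can fall only as fast as edges are charged to $i$. Sharing becomes useful only when each node of the hyperedge has about $1/\eps$ edges, which is the cost of hashing.

\subsection{Co-occurrence Graphs and Cardinality-based DSFM}
Both applications in~\cite{BKV} inherit the improvements. By Theorem~\ref{thm:clique}, a graph that is a weighted sum of cliques on sets $c\in\mathcal C$ has an augmented sparsifier with $O(\eps^{-1/2}\sum_c|c|)$ edges. Theorem~\ref{thm:trade}(a) needs no symmetry, so it also applies to decomposable submodular function minimization (DSFM) with nonnegative cardinality-based components. A $(1+\eps)$-approximate minimizer can be read from a minimum $s$-$t$ cut in a graph with $O(\sum_e|e|\,\Lambda(|e|,\eps))$ edges.

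\section{The Gadget Approximation Problem}
We write $A+i$ for $A\cup\{i\}$, and $\phi'(x)=\phi(x+1)-\phi(x)$.

\begin{definition}\label{def:gadget}
A gadget is a directed graph with positive edge weights on a set $K$ of $k$ terminals, a set $U$ of auxiliary nodes, and optionally a source $s$ and a sink $t$. For $X\subseteq K\cup U$, let $F(X)$ be the weight of the edges leaving $X\cup\{s\}$. For $A\subseteq K$, let
\[
f(A)=\min\{F(X):X\cap K=A\}.
\]
It is an $\eps$-gadget for $\phi$ if $\phi(|A|)\le f(A)\le(1+\eps)\phi(|A|)$ for all $A\subseteq K$.
\end{definition}

If gadgets have disjoint auxiliary nodes, the function $f$ of their union is the sum of their functions.

For the constructions it suffices to treat monotone functions. A \emph{profile} is a concave nondecreasing function $g$ on $\{0,\dots,k\}$ with $g(0)=0$. An \emph{$\eps$-funnel} for $g$ is an $\eps$-gadget for $g$ with no source, in which no edge enters a terminal or leaves the sink. Given a nonnegative concave $\phi$ with a maximum at $x^*$, define the profiles
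\[
g_1(x)=\phi(\min\{x,x^*\})-\phi(0),\qquad g_2(x)=\phi(\max\{k-x,x^*\})-\phi(k).
\]

\begin{lemma}\label{lem:funnel}
Any two $\eps$-funnels for $g_1$ and $g_2$ can be combined into an $\eps$-gadget for $\phi$ by adding one auxiliary node and at most two edges. If $\phi(0)=\phi(k)=0$, it has no source or sink.
\end{lemma}
\begin{proof}
Let $f_1,f_2$ be the functions of the funnels. Reverse all edges of the second funnel, and merge the two sinks into an auxiliary node $z$. Add $(s,z)$ with weight $\phi(0)$ and $(z,t)$ with weight $\phi(k)$, omitting edges of weight zero.

If $z$ is on the sink side, the reversed funnel costs nothing when all its auxiliary nodes are on the sink side. The best cut then costs $\phi(0)+f_1(A)$. Symmetrically, if $z$ is on the source side, the best cut costs $\phi(k)+f_2(K\setminus A)$. The lemma follows because $\phi(x)=\min\{\phi(0)+g_1(x),\,\phi(k)+g_2(k-x)\}$.
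\end{proof}

\section{Sparsification via Piecewise Linear Approximation and Hashing}

\subsection{Funnels from Lines}
We use the correspondence between lines and gadgets from~\cite{BKV}. Take finitely many lines with nonnegative slopes and intercepts, one of them constant and one passing through the origin. On $[0,\infty)$ their minimum equals $\sum_ja_j\min\{x,b_j\}$, where the $b_j$ are its breakpoints and the $a_j$ are its drops in slope. There are fewer terms than lines. The $j$th term is modeled exactly by one auxiliary node, with an edge of weight $a_j$ from each terminal and an edge of weight $a_jb_j$ to the sink. We call the result a \emph{direct} funnel. It has $k+1$ edges per auxiliary node.

\begin{lemma}\label{lem:lines}
Let $g$ be a profile and $0\le\eps\le1$.
\begin{enumerate}
\item[(i)] $g$ has a direct $0$-funnel with at most $k$ auxiliary nodes, and a direct $\eps$-funnel with $O(L)$ auxiliary nodes.
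\item[(ii)] If $\eps>0$ and $g$ is linear on $\{0,\dots,b\}$, where $1\le b\le k$, then $g$ has a direct $\eps$-funnel with $O(\eps^{-1/2}\log(1+k/b))$ auxiliary nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $g\not\equiv0$, and put $\delta=\sqrt\eps$ and $g'(k)=0$. The line $\ell_y(x)=g(y)+g'(y)(x-y)$ is at least $g$ on $\{0,\dots,k\}$ and equals $g$ at $y$. We always use $\ell_0$ and $\ell_k$. Using all $k+1$ lines gives a $0$-funnel. This proves (i) when $k\delta\le1$, since then $L\ge k\log2$.

Let $\delta>0$, and let $1\le r\le k$ be an integer. For integers $x\in[r,\min\{2r,k\}]$, concavity gives $0\le g'(x)\le g(r)/r$. Group these integers by the pair
\[
\Big(\Big\lfloor\frac{x-r}{\delta r}\Big\rfloor,\ \Big\lfloor\frac{r\,g'(x)}{\delta\,g(r)}\Big\rfloor\Big).
\]
Each coordinate is monotone in $x$ and takes at most $1+1/\delta$ values, so there are at most $3/\delta$ groups. If $y$ is the least member of the group of $x$, then
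\[
\ell_y(x)-g(x)\le(x-y)\big(g'(y)-g'(x)\big)\le\delta r\cdot\frac{\delta g(r)}r\le\eps g(x).
\]
Thus $3/\delta$ lines cover $[r,2r]$. For (ii), the line $\ell_0$ is exact up to $b$, and we take $r=b,2b,4b,\dots$. For (i) with $k\delta>1$, use every $\ell_y$ with $y\le\lceil1/\delta\rceil$ and start doubling at $r=\lceil1/\delta\rceil$.
\end{proof}

\subsection{Hashing Small Sets}
The next lemma is the standard probabilistic construction of a lossless expander. We write $\Gamma(A)=\bigcup_{i\in A}\Gamma(i)$.

\begin{lemma}\label{lem:expander}
Let $d\ge3$, $n\le k$, and $b\le n^2/(16d^4k)$. There are sets $\Gamma(i)\subseteq\{1,\dots,n\}$ of size at most $d$, for $i\in K$, such that $|\Gamma(A)|\ge(d-2)|A|$ whenever $|A|\le b$.
\end{lemma}
\begin{proof}
Form each $\Gamma(i)$ from $d$ independent uniform draws. If a set of size $a$ fails, at least $2a$ of its $da$ draws repeat an earlier one. Given the earlier draws, each does so with probability at most $da/n$. Hence some set of size $a\le b$ fails with probability at most
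\[
\binom ka\binom{da}{2a}\Big(\frac{da}n\Big)^{2a}\le\Big(\frac{\mathrm e^3d^4ak}{4n^2}\Big)^a<3^{-a}.
\]
These probabilities sum to less than $1/2$.
\end{proof}

\begin{lemma}\label{lem:hash}
Let $0<\eps\le1$, $1\le n\le k$, and $Q=\eps^{-1/2}\log(2k/(\eps n))$. Suppose every profile on $n$ terminals has an $(\eps/2)$-funnel with at most $N'$ auxiliary nodes and $m'$ edges. Then every profile on $k$ terminals has an $\eps$-funnel with at most $N'+n+O(Q)$ auxiliary nodes and $m'+O(k/\eps+kQ)$ edges.
\end{lemma}
\begin{proof}
Let $d=\lceil8/\eps\rceil$ and $b=\lfloor n^2/(16d^4k)\rfloor$. If $b=0$, then $k\le16d^4(k/n)^2$, and Lemma~\ref{lem:lines}(ii), applied with the linear range $\{0,1\}$, gives a direct funnel with $O(Q)$ auxiliary nodes. Otherwise $k/b\le32d^4(k/n)^2$. Split $g$ into the profiles
\[
g_{\rm hi}(x)=\sum_{y<x}\min\{g'(y),g'(b)\},\qquad g_{\rm lo}=g-g_{\rm hi}.
\]
The first is linear up to $b$, so it has a direct $\eps$-funnel with $O(Q)$ auxiliary nodes.

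The second is constant from $b$ on. Extend it to $[0,\infty)$ by linear interpolation, and define a profile on $n$ terminals by $\tilde g(y)=g_{\rm lo}(y/d)/(1-2/d)$. Take $\Gamma$ from Lemma~\ref{lem:expander}. Every $A\subseteq K$ satisfies $(d-2)\min\{|A|,b\}\le|\Gamma(A)|\le d|A|$. By concavity,
\[
g_{\rm lo}(|A|)\le\tilde g(|\Gamma(A)|)\le\frac{g_{\rm lo}(|A|)}{1-\eps/4}.
\]
Take an $(\eps/2)$-funnel for $\tilde g$, with function $\tilde f$, and declare its terminals auxiliary. Add an edge of weight greater than $2g(k)$ from each $i\in K$ to each node of $\Gamma(i)$. The best cut for $A$ that avoids these edges costs $\min_{Y\supseteq\Gamma(A)}\tilde f(Y)$. As $\tilde g$ is nondecreasing, this lies between $g_{\rm lo}(|A|)$ and
\[
\frac{1+\eps/2}{1-\eps/4}\,g_{\rm lo}(|A|)\le(1+\eps)\,g_{\rm lo}(|A|)\le2g(k).
\]
So no minimum cut uses a new edge, and we have an $\eps$-funnel for $g_{\rm lo}$. Take its union with the funnel for $g_{\rm hi}$.
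\end{proof}

\paragraph{Proof of Theorem~\ref{thm:trade}(a).}
By Lemma~\ref{lem:funnel} it suffices to build funnels. We first show that, for a large constant $C$ and all $\eps\in(0,1]$, every profile has an $\eps$-funnel with at most $Ck$ auxiliary nodes and $Ck/\eps$ edges. We use induction on $k$. If $k\le8/\eps$, the direct $0$-funnel suffices. Otherwise apply Lemma~\ref{lem:hash} with $n=\lfloor k/8\rfloor$, so that $Q=O(1/\eps)=O(k)$. This gives at most $Ck/8+O(k)$ auxiliary nodes and $Ck/(4\eps)+O(k/\eps)$ edges. The implied constants do not depend on $C$, so the induction closes.

If $\Lambda_N=L$, use Lemma~\ref{lem:lines}(i). Otherwise $\eps>0$ and $\Lambda_N=\eps^{-1}+\eps^{-1/2}\log(1+k/N)<L$. Apply Lemma~\ref{lem:hash} with $n=\min\{N,k\}$ and the funnels just built. Since $Q=O(\Lambda_N)$, the result has $O(N+L)$ auxiliary nodes and $O(k\Lambda_N)$ edges.\hfill$\square$

\subsection{The Clique Function}\label{sec:cliqueup}
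We prove the upper bound of Theorem~\ref{thm:clique}. For $\phi(x)=x(k-x)$, both profiles in Lemma~\ref{lem:funnel} equal $\phi(\min\{x,\lfloor k/2\rfloor\})$. The direct $0$-funnel handles $\eps\le k^{-2}$.

For larger $\eps$, use the constant line $\phi(\lfloor k/2\rfloor)$ and the tangents to the parabola at the points $y_j=j^2\eps k/18$, for $0\le j\le3/\sqrt\eps$. All these lines are nondecreasing and lie above the profile. If $x\le k/2$ and $y_j\le x<y_{j+1}$, the tangent at $y_j$ exceeds $\phi(x)$ by $(x-y_j)^2$. For $j=0$ this is at most $\eps kx/18$. For $j\ge1$ it is at most $(3j\eps k/18)^2=\eps ky_j/2$. In both cases it is at most $\eps kx/2\le\eps\phi(x)$. Hence $O(\eps^{-1/2})$ lines suffice.

\section{Bounding the Size of an Arbitrary Reduction}
Throughout this section $\phi$ is nonnegative and concave, with $\phi(0)=0<\phi(1)$. We fix an $\eps$-gadget for $\phi$ with $m$ edges, and delete its isolated auxiliary nodes. Every terminal $i$ has an outgoing edge, since otherwise $f(\{i\})\le f(\emptyset)=0$. In particular $m\ge k$.

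\subsection{Properties of Minimum Cuts}
The cut function $F$ is submodular, which has three standard consequences~\cite{Top}. First, $f$ is submodular, so the \emph{marginal} $\partial_i(A)=f(A+i)-f(A)$ can only decrease as $A$ grows. Second, among the sets attaining $f(A)$ there is a unique minimal one, which we call $X(A)$. Third, $X(A)\subseteq X(B)$ whenever $A\subseteq B$.

For $W\subseteq A\cup U$, define the \emph{price} of forcing $W$ to the source side by
\[
M(A;W)=f(A;W)-f(A)\ge0,\quad\text{where}\quad f(A;W)=\min\{F(X):X\cap K=A,\ W\subseteq X\}.
\]
Two nodes of $K\cup U$ are \emph{neighbors} if an edge joins them in either direction.

\begin{lemma}\label{lem:price}
Let $A\subseteq B\subseteq K$ and $W\subseteq A\cup U$.
\begin{enumerate}
\item[(i)] For $W'\subseteq B\cup U$, we have $M(B;W\cup W')\le M(A;W)+\sum_{w\in W'}M(B;\{w\})$.
\item[(ii)] If $i\notin B$ and $W\subseteq X(A+i)\cap X(B)$, then $M(A;W)\le\partial_i(A)-\partial_i(B)$.
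\item[(iii)] Let $i\notin B$. Let $P$ and $W$ be disjoint subsets of $X(A+i)$ with $P\cap K=\{i\}$. If every neighbor of $P$ in $X(B+i)\setminus P$ lies in $W$, then
\[
\partial_i(B)-M(B;W)\ge\partial_i(A)-M(A;W).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $Y$ attains $f(A;W)$, submodularity gives $F(Y\cup X(B))\le F(Y)+f(B)-f(A)$. Hence $M(B;W)\le M(A;W)$. If $Y\cap K=Y'\cap K=B$, it gives $F(Y\cup Y')\le F(Y)+F(Y')-f(B)$. Hence $M(B;\cdot)$ is subadditive.

(ii) The set $Y=X(A+i)\cap X(B)$ is feasible for $f(A;W)$, and $F(Y)\le f(A+i)+f(B)-f(B+i)$.

(iii) Let $Y$ attain $f(A;W)$. By submodularity, $Y\cap X(A+i)$ also attains it, so assume $Y\subseteq X(A+i)$. Let $Z=X(B+i)$, which contains $Y$ and $P$. Then $Y$ and $Z$ contain the same neighbors of $P$ outside $P$, namely those in $W$. Exchange their parts inside $P$:
\[
Y'=Y\cup P,\qquad Z'=(Z\setminus P)\cup(Y\cap P).
\]
An edge with no end in $P$ contributes equally to $F(Y')$ and $F(Y)$, and equally to $F(Z')$ and $F(Z)$. An edge with an end in $P$ contributes equally to $F(Y')$ and $F(Z)$, and equally to $F(Z')$ and $F(Y)$. Thus $F(Y')+F(Z')=F(Y)+F(Z)$. Since $Y'\cap K=A+i$, $Z'\cap K=B$, and $W\subseteq Z'$, we obtain
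\[
f(A+i)+f(B;W)\le f(A;W)+f(B+i).
\]
This rearranges to the claim.
\end{proof}

\subsection{Private and Shared Nodes}
Fix an ordering of the terminals, and let $A_a$ consist of the first $a$ of them. Fix an integer $a^*$ and a set $I\subseteq K\setminus A_{a^*}$ with $|I|\ge2$. For $i\in I$ and $a\le a^*$, write $X_i(a)=X(A_a+i)$.

A node of $X_i(a)$ is \emph{shared} at time $a$ if it lies in $X_j(a)$ for another $j\in I$. Otherwise it is \emph{private} to $i$ at time $a$. Note that $i$ is always private to itself, and the terminals of $A_a$ are shared. Let $V_i$ consist of all nodes that are private to $i$ at some time, together with their neighbors. Let $W_i(a)$ be the set of nodes of $X_i(a)\cap V_i$ that are shared at time $a$. Define
\[
\nu_i(a)=|X_i(a)\cap V_i|+|W_i(a)|,\qquad \rho_i(a)=\partial_i(A_a)-M(A_a;W_i(a)).
\]
The quantity $\rho_i$ is the marginal of $i$ after its shared nodes have been paid for. It satisfies $\rho_i(a)\le\partial_i(A_a)$. The counter $\nu_i$ records changes near the private nodes of $i$.

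\begin{lemma}\label{lem:charge}
Let $a\le a'\le a^*$.
\begin{enumerate}
\item[(i)] Each $\nu_i$ is nondecreasing and at most $2|V_i|$. Also $\sum_{i\in I}|V_i|\le4m$.
\item[(ii)] If $\nu_i(a)=\nu_i(a')$, then $\rho_i(a')\ge\rho_i(a)$.
\item[(iii)] With $\kappa=\max_{j\in I\setminus\{i\}}\big(\partial_i(A_{a'})-\partial_i(A_{a'}+j)\big)$, we have
\[
\rho_i(a)-\rho_i(a')\le\partial_i(A_a)-\partial_i(A_{a'})+\kappa\,\big(\nu_i(a')-\nu_i(a)\big).
\]
\item[(iv)] For each $i\in I$ there is $J\subseteq I\setminus\{i\}$ with $|J|\le|V_i|$ and $\rho_i(a)\ge\partial_i(A_a\cup J)$.
\item[(v)] There is a set $J_a$ of at most $|U|$ terminals, depending only on $A_a$, such that $\rho_i(a)\ge\partial_i(A_a\cup J_a)$ for all $i\in I\setminus J_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The sets $X_j(a)$ grow with $a$, and hence so do $X_i(a)\cap V_i$ and $W_i(a)$. A node that is private to $i$ at some time stays in $X_i$ afterwards, so it can never become private to another terminal. No node is isolated. Therefore $|V_i|$ is at most twice the sum of the degrees of the nodes that are ever private to $i$. Summing over $i$ gives at most $4m$.

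(ii) Let $P$ be the set of nodes private to $i$ at time $a$, and let $W=W_i(a)$. Both growing sets are unchanged, so $W_i(a')=W$ and $X_i(a')\cap V_i=P\cup W$. Every neighbor of $P$ is in $V_i$, so Lemma~\ref{lem:price}(iii) applies.

(iii) Each $w\in W_i(a')\setminus W_i(a)$ lies in $X_i(a')\cap X_j(a')$ for some $j\ne i$ in $I$. By Lemma~\ref{lem:price}(ii), $M(A_{a'};\{w\})\le\kappa$. There are at most $\nu_i(a')-\nu_i(a)$ such nodes, and $\kappa\ge0$. Apply Lemma~\ref{lem:price}(i).

(iv) For each $w\in W_i(a)$, put into $J$ one $j\in I\setminus\{i\}$ with $w\in X_j(a)$. Then $W_i(a)\subseteq X(A_a\cup J)$. Apply Lemma~\ref{lem:price}(ii).

(v) For each auxiliary node that lies in $X(A_a+j)$ for some terminal $j\notin A_a$, put one such $j$ into $J_a$. Then $W_i(a)\subseteq X(A_a\cup J_a)$ for every $i$. Apply Lemma~\ref{lem:price}(ii) again.
\end{proof}

\subsection{Controlling the Marginals}
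The error allowed in $f$ can be much larger than a single marginal. The next lemma shows that most marginals are nevertheless close to the slope of $\phi$.

\begin{lemma}\label{lem:marg}
Let $q$ and $d$ be positive integers, and let $\theta$ be real.
\begin{enumerate}
\item[(i)] Let $A\subseteq K$ with $|A|+qd\le k$. Suppose that $q\theta\le\phi(x+q)-(1+\eps)\phi(x)$ for all integers $x$ with $|A|\le x\le|A|+q(d-1)$. Then there is a set $Z$ of at most $qd$ terminals such that $\partial_i(A\cup J)\ge\theta$ whenever $i\notin J$, $|J|<d$, and $J+i$ is disjoint from $A\cup Z$.
\item[(ii)] Let $q\le a+1\le k$, and suppose that $q\theta\ge(1+\eps)\phi(a+1)-\phi(a+1-q)$. If $A$ is a uniformly random set of $a$ terminals and $i$ is uniform in $K\setminus A$, then $\Pr[\partial_i(A)>\theta]\le q/(a+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Call $(i,J)$ \emph{bad} if $i\notin J$, $|J|<d$, $J+i\subseteq K\setminus A$, and $\partial_i(A\cup J)<\theta$. Take a maximal family of bad pairs whose sets $J+i$ are pairwise disjoint, and let $Z$ be the union of these sets. It suffices to show that the family has fewer than $q$ members. Otherwise choose $q$ of them. Let $B$ be the union of $A$ and their sets $J$, and let $S$ consist of their terminals $i$. By submodularity,
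\[
\phi(|B|+q)-(1+\eps)\phi(|B|)\le f(B\cup S)-f(B)\le\sum_{i\in S}\partial_i(B)<q\theta,
\]
a contradiction.

(ii) Condition on $B=A+i$, so that $i$ is uniform in $B$. Suppose a set $S$ of $q$ terminals $j\in B$ had $\partial_j(B\setminus\{j\})>\theta$. Submodularity would give $f(B)-f(B\setminus S)>q\theta$, contrary to the hypothesis.
\end{proof}

\subsection{The General Lower Bound}
Fix $\beta\ge1$. Call a power of two $r\le k/32$ a \emph{regular scale} if there is $\lambda=\lambda_r>0$ such that, for all integers $x\in[r,8r]$,
\begin{equation}\label{eq:regular}
\lambda\le\phi'(x-1)-\phi'(x)\le\beta\lambda\qquad\text{and}\qquad\phi(x)\le\beta\lambda r^2.
\end{equation}
For disjoint sets of terminals, let $c(S,S')$ be the total weight of the edges between them in both directions. Let $\bar c$ be the average of $c(\{i\},\{j\})$ over pairs of distinct terminals.

\begin{theorem}\label{thm:general}
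Let $T\ge\beta$ be a power of two with $\eps T^2\le1/(64\beta)$. Let $r_1,\dots,r_R$ be regular scales with $r_1\ge32T$ and $r_{j+1}\ge8r_j$.
\begin{enumerate}
\item[(a)] If $D\le r_1$ is a power of two with $\beta\eps D\le1$, then $m\ge\min\{kD/16,\ kRT/(160\beta)\}$.
\item[(b)] If $|U|\le r_1/2$, then $m\ge kRT/(160\beta)$.
\item[(c)] If $\lambda_{r_j}\ge4\bar c$ for every $j$, then $|U|\ge RT$.
\end{enumerate}
\end{theorem}
\begin{proof}
For each of the given scales $r$, with its parameter $\lambda$, put
\[
h=r/T,\qquad q=h/32,\qquad\Delta=\beta\lambda h,\qquad\eta=\eps\beta\lambda r^2.
\]
Then $h$ and $q$ are positive integers, and $\eps\phi(x)\le\eta$ on $[r,8r]$. The assumptions on $T$ give $\eta/q\le\Delta/2$ and $\Delta\le\lambda r$. The \emph{checkpoints} of $r$ are $2r,2r+h,\dots,6r$, and there are at most $5T$ of them. Let $a^*=6r_R$. We prove (a) and (b) together in four steps.

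\medskip\noindent\textbf{Step 1: Choosing the ordering.}
At a checkpoint $a$, \eqref{eq:regular} gives
\[
(1+\eps)\phi(a+1)-\phi(a+1-q)\le q\,\phi'(a+1-q)+\eta\le q\,(\phi'(a)+\Delta).
\]
Call a pair $(i,r)$ with $i\notin A_{a^*}$ \emph{good} if
\begin{equation}\label{eq:upper}
\partial_i(A_a)\le\phi'(a)+\Delta\quad\text{at every checkpoint $a$ of $r$.}
\end{equation}
Choose the ordering at random, and then choose $i\notin A_{a^*}$ uniformly. By Lemma~\ref{lem:marg}(ii), the pair $(i,r)$ fails to be good with probability at most $5Tq/(2r)<1/8$. Fix an ordering for which at most $kR/8$ pairs fail.

\medskip\noindent\textbf{Step 2: Choosing $I$.}
At a checkpoint $a$, for $a\le x\le a+q$, we have
\[
\phi(x+q)-(1+\eps)\phi(x)\ge q\,\phi'(a+2q)-\eta\ge q\,(\phi'(a)-\Delta).
\]
Apply Lemma~\ref{lem:marg}(i) to $A_a$ with $d=2$, and discard the resulting set $Z$. This discards at most $10Tq<r/3$ terminals for the scale $r$. Any distinct remaining terminals $i,j\notin A_{a^*}$ satisfy
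\begin{equation}\label{eq:lower}
\partial_i(A_a)\ge\partial_i(A_a+j)\ge\phi'(a)-\Delta.
\end{equation}
Next put $\theta_r=\phi'(3r)-\lambda r$, and discard at most $r$ more terminals as follows.
\begin{itemize}
\item In case (a), apply Lemma~\ref{lem:marg}(i) to $A_{2r}$ with $\theta=\theta_r$, $d=D$, and $q'=r/D$ in place of $q$. Discard $Z$.
\item In case (b), take $J_{2r}$ from Lemma~\ref{lem:charge}(v). Apply Lemma~\ref{lem:marg}(i) to $A_{2r}\cup J_{2r}$ with $\theta=\theta_r$, $d=1$, and $q'=r/2$ in place of $q$. Discard $Z\cup J_{2r}$.
\end{itemize}
In both cases $\eta/q'\le\lambda r$, and the relevant $x$ satisfy $2r\le x\le3r-q'$. Hence $\phi(x+q')-(1+\eps)\phi(x)\ge q'\phi'(3r)-\eta\ge q'\theta_r$, as the lemma requires.

Let $I$ consist of the terminals outside $A_{a^*}$ that were not discarded at any scale. Then
\[
k-|I|\le6r_R+\tfrac43\cdot\tfrac87\,r_R\le8r_R\le k/4.
\]

\medskip\noindent\textbf{Step 3: The starting value of $\rho_i$.}
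In case (b), call every $i\in I$ \emph{eligible}. In case (a), call $i\in I$ eligible if $|V_i|<D$. We may assume in case (a) that $m<kD/16$. By Lemma~\ref{lem:charge}(i), fewer than $k/4$ terminals of $I$ are then ineligible. In either case at least $k/2$ terminals are eligible, so at least $kR/4$ good pairs have an eligible terminal. By Step 2 and Lemma~\ref{lem:charge}(iv) or (v), every eligible $i$ satisfies
\[
\rho_i(2r)\ge\theta_r\quad\text{at every scale $r$.}
\]

\medskip\noindent\textbf{Step 4: Counting.}
Let $(i,r)$ be a good pair with $i$ eligible. By \eqref{eq:upper} and \eqref{eq:regular},
\[
\rho_i(6r)\le\phi'(6r)+\Delta\le\phi'(3r)-3\lambda r+\lambda r=\theta_r-\lambda r.
\]
So $\rho_i$ falls by at least $\lambda r$ between times $2r$ and $6r$.

Let $a<a'$ be consecutive checkpoints. From \eqref{eq:regular}, \eqref{eq:upper}, and \eqref{eq:lower} we get $\partial_i(A_a)-\partial_i(A_{a'})\le3\Delta$, and $\kappa\le2\Delta$ in Lemma~\ref{lem:charge}(iii). Use part (ii) of that lemma if $\nu_i$ does not change, and part (iii) if it does. In both cases
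\[
\rho_i(a)-\rho_i(a')\le5\Delta\,\big(\nu_i(a')-\nu_i(a)\big).
\]
Summing over the checkpoints gives $\nu_i(6r)-\nu_i(2r)\ge\lambda r/(5\Delta)=T/(5\beta)$. The intervals $[2r,6r]$ are disjoint, so Lemma~\ref{lem:charge}(i) yields
\[
8m\ge\sum_{i\in I}\nu_i(a^*)\ge\frac{kR}4\cdot\frac T{5\beta}.
\]
This proves (a) and (b).

\medskip\noindent\textbf{Part (c).}
Take a random ordering, and divide $[2r,6r]$ into $2T$ intervals $[a,a+2h]$. For one interval let $A=A_a$, and let $S,S'$ be the next two blocks of $h$ terminals. Suppose $X(A)\cap U=X(A_{a+2h})\cap U$. By monotonicity, the same auxiliary nodes also form the auxiliary parts of $X(A\cup S)$ and $X(A\cup S')$. All edges except those between $S$ and $S'$ then cancel in the following expression:
\[
c(S,S')=f(A\cup S)+f(A\cup S')-f(A)-f(A\cup S\cup S')\ge\lambda h^2-2\eta\ge\lambda h^2/2.
\]
The expectation of $c(S,S')$ is $\bar ch^2\le\lambda h^2/4$. By Markov's inequality, $X(A_a)\cap U$ grows during the interval with probability at least $1/2$. In expectation it grows at least $RT$ times in all, so $|U|\ge RT$.
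\end{proof}

\subsection{Tightness for Power Functions and the Clique Function}\label{sec:tight}
\paragraph{Proof of Theorem~\ref{thm:trade}(b).}
Let $\phi(x)=\min\{x,k-x\}^p$ and $\beta=324/(p(1-p))$. Let $r$ be a power of two with $2\le r\le k/(3\beta)$. For $x\in[r,8r]$ we have $\phi'(x-1)-\phi'(x)=p(1-p)\xi^{p-2}$ for some $\xi\in[r/2,9r]$. Hence $r$ is regular, with $\lambda_r=p(1-p)(9r)^{p-2}$.

Every $S\subseteq K$ satisfies $c(S,K\setminus S)\le f(S)+f(K\setminus S)\le4k^p$. Averaging over the sets of size $\lfloor k/2\rfloor$ gives
\begin{equation}\label{eq:cbar}
\bar c\le20k^{p-2}.
\end{equation}
Since $(k/(9r))^{2-p}\ge\beta/3$, it follows that $\lambda_r\ge4\bar c$.

For bounded $k$ the theorem follows from $N\ge1$ and $m\ge k$. Appendix~\ref{app:coarse} treats $\eps$ bounded below by a positive constant. We may therefore assume that $k$ is large and $\eps$ is small in terms of $p$. Let $r^*$ be the largest power of two not exceeding $k/(3\beta)$. Let $T$ be the largest power of two not exceeding $\min\{r^*/32,\ (64\beta\eps)^{-1/2}\}$. Then $T\ge\beta$ and $T=\Theta(\min\{k,\eps^{-1/2}\})$. Consider those scales $r^*,r^*/8,r^*/64,\dots$ that are at least $32T$. Their number $R_0$ is $\Theta(\log(2+k\sqrt\eps))$, so $R_0T=\Theta(L)$. Theorem~\ref{thm:general}(c) gives $N=\Omega(L)$.

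Next keep the $R=\lceil R_0/2\rceil$ largest of these scales. The smallest one kept is at least $32T\cdot8^{R-1}\ge RT$. Theorem~\ref{thm:general}(a), with the largest permitted $D$, gives
\begin{equation}\label{eq:first}
m=\Omega\big(k\min\{L,\eps^{-1}\}\big).
\end{equation}
If $k\sqrt\eps\le1$ or $N>r^*/2$, then $\Lambda_N=O(\Lambda)$ and we are done. Otherwise $T=\Theta(\eps^{-1/2})$. Among the $R_0$ scales, $\Omega(\min\{R_0,\log(1+k/N)\})$ are at least $2N$. Applying Theorem~\ref{thm:general}(b) to them gives
\[
m=\Omega\big(k\min\{L,\ \eps^{-1/2}\log(1+k/N)\}\big).
\]
Adding this to \eqref{eq:first} shows that $m=\Omega(k\Lambda_N)$.\hfill$\square$

\paragraph{Proof of Theorem~\ref{thm:clique}.}
The upper bound was proved in Section~\ref{sec:cliqueup}. For the lower bound, the inequality $m\ge k$ lets us assume that $\min\{k,\eps^{-1/2}\}$ is large. Let $\phi(x)=x(k-x)$, and let $r$ be the largest power of two not exceeding $k/32$. This scale is regular with $\lambda=2$ and $\beta=512$. Let $T$ be the largest power of two not exceeding $\min\{r/32,\ (64\beta\eps)^{-1/2}\}$. Theorem~\ref{thm:general}(a), with $R=1$ and $D=T$, gives $m=\Omega(kT)=\Omega(k\min\{k,\eps^{-1/2}\})$.\hfill$\square$

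\paragraph{Proof of Theorem~\ref{thm:main}.}
For the upper bound, apply Theorem~\ref{thm:trade}(a) to each hyperedge with $N=|e|$ and take the union of the gadgets.

For the lower bound, take disjoint hyperedges of the given sizes, each with the square root penalty. Let $\hat G$ be any $\eps$-augmented sparsifier. Since $\cut_{\hat G}(e)=0$, no directed path leads from $e$ to another hyperedge. Let $U_e$ be the set of auxiliary nodes that are reachable from $e$ and can reach $e$. These sets are pairwise disjoint.

We claim that the subgraph induced on $e\cup U_e$ has augmented cut value $\cut_{\hat G}(A)$ for every $A\subseteq e$. Restricting a cut of $\hat G$ to the subgraph cannot increase its weight. Conversely, a cut of the subgraph extends to $\hat G$ at no extra cost: add to its source side all nodes that are reachable from $e$ and cannot reach $e$. So $\hat G$ contains edge-disjoint $\eps$-gadgets for all the hyperedges. Apply Theorem~\ref{thm:trade}(b) to each, with $p=1/2$, and use $\Lambda_N\ge\Lambda$.\hfill$\square$

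\section{Conclusion and Discussion}
We have determined the worst-case size of a graph reduction for cardinality-based splitting functions, in both edges and auxiliary nodes. Sums of threshold gadgets, as in~\cite{BKV}, are optimal up to a constant factor for the clique penalty. They are also optimal for power penalties as long as $\log(1+k\sqrt\eps)=O(\eps^{-1/2})$. For larger hyperedges, hashing gives asymptotically smaller reductions.

Three questions remain. First, the direct funnels are explicit and deterministic, but Lemma~\ref{lem:expander} is probabilistic. An explicit construction with $O(k/\eps)$ edges would be useful. Second, our bounds are tight for the clique and power penalties and in the worst case, but we do not determine the optimal size for every individual concave function. Third, our sparsifier for the complete graph uses directed edges. We do not know whether undirected edges and auxiliary nodes alone can match it.

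\appendix
\section{Lower Bounds for Constant $\eps$}\label{app:coarse}
We complete the proof of Theorem~\ref{thm:trade}(b) when $\eps_0\le\eps\le1$, for a constant $\eps_0>0$ depending on $p$. Here $L=\Theta(\log k)$ and $\Lambda_N=O(1+\log(1+k/N))$. Every $\eps$-gadget is a $1$-gadget, so we take $\eps=1$. Put $\alpha=\lceil2\cdot4^{1/p}\rceil$. If $x\le2r$, $q=\alpha r$, and $x+q\le k/2$, then
\begin{equation}\label{eq:coarse}
\phi(x+q)-2\phi(x)\ge q^p-2(2r)^p\ge q^p/2.
\end{equation}

\paragraph{Edges.}
Fix an integer $\gamma\ge\max\{16,\alpha+2\}$ with $32\gamma^{p-1}<\alpha^{p-1}/2$. Use the scales $r=N,N\gamma,N\gamma^2,\dots$ that satisfy $\gamma r\le k/16$, and let $R$ be their number. Since $m\ge k$, it suffices to prove $m\ge kR/16$ when $R\ge1$. Let $a^*$ be the largest value of $\gamma r$.

Apply Lemma~\ref{lem:marg}(ii) with $a=\gamma r$, $q=\lceil(a+1)/16\rceil$, and $\theta=32(a+1)^{p-1}$. The probability it gives is at most $1/8$. Hence there is an ordering in which all but at most $kR/8$ pairs $(i,r)$ with $i\notin A_{a^*}$ satisfy
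\[
\partial_i(A_{\gamma r})\le32(\gamma r)^{p-1}.
\]
For each scale take $J_r$ from Lemma~\ref{lem:charge}(v), so that $|J_r|\le N\le r$. By \eqref{eq:coarse}, Lemma~\ref{lem:marg}(i) applies to $A_r\cup J_r$ with $d=1$, $q=\alpha r$, and $\theta=(\alpha r)^{p-1}/2$. Discard $Z\cup J_r$, which has at most $\gamma r$ terminals. The set $I$ of undiscarded terminals outside $A_{a^*}$ has size at least $k-3a^*\ge3k/4$. Therefore at least $kR/2$ pairs $(i,r)$ with $i\in I$ satisfy
\[
\rho_i(r)\ge(\alpha r)^{p-1}/2>32(\gamma r)^{p-1}\ge\rho_i(\gamma r).
\]
For each of them, Lemma~\ref{lem:charge}(ii) forces $\nu_i(\gamma r)>\nu_i(r)$. Lemma~\ref{lem:charge}(i) now gives $8m\ge kR/2$.

\paragraph{Nodes.}
Fix an integer $u$ with $u/2-2(u+1)^p\ge1$. In a random ordering let $A=A_r$, let $S_1,\dots,S_u$ be the next $u$ blocks of $q=\alpha r$ terminals, and let $B=A_{(1+u\alpha)r}$. Assume $r\le k/C$ for a large constant $C$. Suppose $X(A)\cap U=X(B)\cap U$. The cancellation used in Theorem~\ref{thm:general}(c), together with \eqref{eq:coarse}, gives
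\[
\sum_{j<j'}c(S_j,S_{j'})=\sum_j\big(f(A\cup S_j)-f(A)\big)-\big(f(B)-f(A)\big)\ge\frac{uq^p}2-2\big((u+1)q\big)^p\ge q^p.
\]
By \eqref{eq:cbar}, the left side has expectation at most $20u^2q^2k^{p-2}\le q^p/2$. So $X(A_a)\cap U$ grows between times $r$ and $(1+u\alpha)r$ with probability at least $1/2$. Letting $r$ range over the powers of $1+u\alpha$ up to $k/C$, and recalling that $N\ge1$, gives $N=\Omega(\log k)$.

\begin{thebibliography}{99}
\bibitem{BH} M.-F. Balcan and N. J. A. Harvey. Submodular functions: Learnability, structure, and optimization. arXiv:1008.2159.
\bibitem{BCCHZ} Z. Bao, D. Cai, X. Chen, Y. He, and C. Zhang. Nearly optimal submodular sparsification, with and without cardinality constraints. arXiv:2606.20777, 2026.
\bibitem{BSS} J. Batson, D. A. Spielman, and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM Review}, 56, 2014.
\bibitem{BK} A. A. Bencz\'ur and D. R. Karger. Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time. In \emph{STOC}, 1996.
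\bibitem{BKV} A. R. Benson, J. Kleinberg, and N. Veldt. Augmented sparsifiers for generalized hypergraph cuts with applications to decomposable submodular function minimization. arXiv:2007.08075, 2020.
\bibitem{BHR} R. E. Burkard, H. W. Hamacher, and G. Rote. Sandwich approximation of univariate convex functions with an application to separable convex programming. \emph{Naval Research Logistics}, 38:911--924, 1991.
\bibitem{CRVW} M. Capalbo, O. Reingold, S. Vadhan, and A. Wigderson. Randomness conductors and constant-degree lossless expanders. In \emph{STOC}, 2002.
\bibitem{Goe} M. X. Goemans. Smallest compact formulation for the permutahedron. \emph{Mathematical Programming}, 153, 2015.
\bibitem{HKNR} T. Hagerup, J. Katajainen, N. Nishimura, and P. Ragde. Characterizing multiterminal flow networks and computing flows in networks of small treewidth. \emph{Journal of Computer and System Sciences}, 57, 1998.
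\bibitem{JLLS} A. Jambulapati, J. R. Lee, Y. P. Liu, and A. Sidford. Sparsifying sums of norms. In \emph{FOCS}, 2023.
\bibitem{KK} Y. Kenneth and R. Krauthgamer. Cut sparsification and succinct representation of submodular hypergraphs. In \emph{ICALP}, 2024.
\bibitem{KPS} S. Khanna, A. Putterman, and M. Sudan. Almost-tight bounds on preserving cuts in classes of submodular hypergraphs. In \emph{ICALP}, 2024.
\bibitem{KLT} P. Kohli, L. Ladick\'y, and P. H. S. Torr. Robust higher order potentials for enforcing label consistency. \emph{International Journal of Computer Vision}, 82, 2009.
\bibitem{KR} R. Krauthgamer and I. Rika. Mimicking networks and succinct representations of terminal cuts. In \emph{SODA}, 2013.
\bibitem{MS} T. L. Magnanti and D. Stratila. Separable concave optimization approximately equals piecewise linear optimization. In \emph{IPCO}, 2004. Full version, 2012.
\bibitem{Pip} N. Pippenger. Superconcentrators. \emph{SIAM Journal on Computing}, 6, 1977.
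\bibitem{SK} P. Stobbe and A. Krause. Efficient minimization of decomposable submodular functions. In \emph{NeurIPS}, 2010.
\bibitem{Top} D. M. Topkis. Minimizing a submodular function on a lattice. \emph{Operations Research}, 26, 1978.
\bibitem{VBK21} N. Veldt, A. R. Benson, and J. Kleinberg. Approximate decomposable submodular function minimization for cardinality-based components. In \emph{NeurIPS}, 2021.
\bibitem{VBK22} N. Veldt, A. R. Benson, and J. Kleinberg. Hypergraph cuts with general splitting functions. \emph{SIAM Review}, 64, 2022.
\bibitem{VBK23} N. Veldt, A. R. Benson, and J. Kleinberg. Augmented sparsifiers for generalized hypergraph cuts. \emph{Journal of Machine Learning Research}, 24(207):1--50, 2023.
\end{thebibliography}

\end{document}
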